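\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diam}{\mathrm{Diam}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\mdh}{\mathrm{mdim}_{\mathrm{H}}}
\newcommand{\umdh}{\overline{\mathrm{mdim}}_{\mathrm{H}}}
\newcommand{\lmdh}{\underline{\mathrm{mdim}}_{\mathrm{H}}}
\newcommand{\mdm}{\mathrm{mdim}_{\mathrm{M}}}
\newcommand{\lmdm}{\underline{\mathrm{mdim}}_{\mathrm{M}}}
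\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\urdim}{\overline{\mathrm{rdim}}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}

\title[Existence and variational principle for mean Hausdorff dimension]
{Existence and variational principle for mean Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mean Hausdorff dimension has an upper and a lower version, and
Lindenstrauss and Tsukamoto bounded both by the supremum of the lower
rate distortion dimensions of invariant measures.
We decide whether the two versions agree and whether this bound is an equality.
Both answers are positive for every closed subset of an infinite dimensional
torus that is invariant under the shift and a diagonal expanding
endomorphism. This is the mean dimensional counterpart of the
Kenyon--Peres theorem.
Both answers are negative in general. For any
$0\leq\alpha\leq\beta\leq\gamma\leq1$ we construct a minimal and uniquely
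ergodic subshift of the Hilbert cube with lower mean Hausdorff dimension
$\alpha$, upper mean Hausdorff dimension $\beta$, and rate distortion
dimension $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

This paper is about two basic questions on mean Hausdorff dimension:
whether its upper and lower versions agree, and whether it
satisfies a variational principle.

Lindenstrauss and Tsukamoto \cite{LT} introduced mean Hausdorff dimension
as a bridge between mean topological dimension and invariant measures.
We review the definitions for the systems that we need.

Let $K$ be the interval $[0,1]$ with its usual metric $\rho$, or the torus
$\mathbb{T}^r=(\mathbb{R}/\Z)^r$ with the maximum metric $\rho$.
Let $\I$ be $\Z$ or $\Z_{\geq0}$; our results hold for both choices.
We write $\N=\{1,2,\dots\}$, and intervals of indices always consist of integers.
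Let $\sigma$ be the shift on $K^{\I}$, and set
\[
\mathbf{d}(x,x')=\sum_{i\in\I}2^{-|i|}\rho(x_i,x'_i),\qquad
\mathbf{d}_N(x,x')=\max_{0\leq i<N}\mathbf{d}(\sigma^ix,\sigma^ix').
\]
A \textbf{subshift} is a nonempty closed set $X\subset K^{\I}$ with
$\sigma(X)\subset X$, where we require $\sigma(X)=X$ if $\I=\Z$.
We denote by $\mathscr{M}^\sigma(X)$ the set of its invariant Borel probability
measures.

For $s\geq0$ and $0<\varepsilon<1$, let $\mathcal{H}^s_\varepsilon(X,\mathbf{d}_N)$
be the infimum of $\sum_l\diam(E_l,\mathbf{d}_N)^s$ over at most countable covers
of $X$ by nonempty sets $E_l$ of $\mathbf{d}_N$-diameter less than $\varepsilon$,
with the convention $0^0=1$. Put
\[
\dimh(X,\mathbf{d}_N,\varepsilon)
=\sup\{s\geq0\mid\mathcal{H}^s_\varepsilon(X,\mathbf{d}_N)\geq1\}.
\]
The \textbf{upper and lower mean Hausdorff dimensions} are
\begin{align*}
\umdh(X)&=\lim_{\varepsilon\to0}\limsup_{N\to\infty}
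\frac{\dimh(X,\mathbf{d}_N,\varepsilon)}{N},\\
\lmdh(X)&=\lim_{\varepsilon\to0}\liminf_{N\to\infty}
\frac{\dimh(X,\mathbf{d}_N,\varepsilon)}{N}.
\end{align*}
If they agree, we say that the mean Hausdorff dimension \textbf{exists} and
write $\mdh(X)$.

For $\mu\in\mathscr{M}^\sigma(X)$, the \textbf{rate distortion function}
$R(\mu,\varepsilon)$ is the infimum of the normalized mutual information
$I(\xi;\zeta)/N$. Here $N\geq1$, the random point $\xi$ has law $\mu$, and
$\zeta=(\zeta_0,\dots,\zeta_{N-1})$ is a random element of $X^N$ with
\[
\mathbb{E}\left(\frac1N\sum_{i=0}^{N-1}\mathbf{d}(\sigma^i\xi,\zeta_i)\right)<\varepsilon.
\]
The \textbf{rate distortion dimensions} $\urdim(\mu)$ and $\lrdim(\mu)$ are the
upper and lower limits of $R(\mu,\varepsilon)/\log(1/\varepsilon)$ as
$\varepsilon\to0$.
Finally, let $\#(X,\mathbf{d}_N,\varepsilon)$ be the least number of sets of
$\mathbf{d}_N$-diameter less than $\varepsilon$ that cover $X$.
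The \textbf{metric mean dimensions} are the upper and lower limits, as
$\varepsilon\to0$, of
\[
\lim_{N\to\infty}\frac{\log\#(X,\mathbf{d}_N,\varepsilon)}{N\log(1/\varepsilon)}.
\]
We write $\rdim(\mu)$ and $\mdm(X)$ when the corresponding limits exist.

Lindenstrauss and Tsukamoto \cite[Proposition 3.2, Theorem 3.11]{LT} proved
\begin{equation}\label{eq: chain}
\lmdh(X)\leq\umdh(X)\leq\sup_{\mu\in\mathscr{M}^\sigma(X)}\lrdim(\mu)\leq\lmdm(X)
\end{equation}
for homeomorphisms of compact metric spaces with tame growth of covering
numbers, a class that contains the two-sided subshifts above.
The middle inequality is their dynamical Frostman lemma.
They observed that the last inequality can be strict.
The first two inequalities raise the following questions.
\begin{enumerate}
\item[(Q1)] Does the mean Hausdorff dimension exist?
\item[(Q2)] Does the dynamical Frostman lemma have a converse, so that
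$\umdh(X)=\sup_\mu\lrdim(\mu)$?
\end{enumerate}
These questions are implicit in \cite{LT,Tsukamoto_fractals}, and as far as we
know neither has been decided in general.
Existence is known for several classes in which the dimension has been
computed. Shinoda and Tsukamoto \cite{ST} treated $\Z^2$-subshifts over finite
alphabets. Tsukamoto \cite{Tsukamoto_fractals} treated self-similar systems,
carpet systems, and subshifts over the circle that are invariant under
multiplication by an integer. Huo \cite{Huo} treated sponge systems.
Full shifts are studied in \cite{MBBS} and in the recent work of Liu, Pessil, Shi
and \'Spiewak \cite{LPSS}.

Our first result answers (Q1) and (Q2) positively for non-conformal invariant
sets. Fix integers $2\leq a_1\leq\dots\leq a_r$, and let $A$ act on each
coordinate of $(\mathbb{T}^r)^{\I}$ by the matrix $\mathrm{diag}(a_1,\dots,a_r)$.
For a subshift $X$ with $A(X)\subset X$, let $\mathscr{M}^{\sigma,A}(X)$ be the
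set of Borel probability measures on $X$ invariant under both $\sigma$ and $A$.
For such a measure $\mu$, let $h_j(\mu)$ be the Kolmogorov--Sinai entropy, under
the two-parameter action generated by $\sigma$ and $A$, of the projection of $\mu$ to
$(\mathbb{T}^j)^{\I}$. This projection keeps the first $j$ components of each
coordinate. Set $h_0(\mu)=0$ and
\begin{equation}\label{eq: Delta}
\Delta(\mu)=\sum_{j=1}^r\frac{h_j(\mu)-h_{j-1}(\mu)}{\log a_j}.
\end{equation}
We denote by $X_N\subset K^N$ the projection of $X$ to the coordinates
$0,\dots,N-1$.

\begin{theorem}\label{theorem: torus}
Let $X\subset(\mathbb{T}^r)^{\I}$ be any subshift with $A(X)\subset X$.
Then its mean Hausdorff dimension exists, and
\[
\mdh(X)=\max_{\mu\in\mathscr{M}^\sigma(X)}\lrdim(\mu)
=\max_{\mu\in\mathscr{M}^{\sigma,A}(X)}\Delta(\mu)
=\lim_{N\to\infty}\frac{\dimh X_N}{N}.
\]
Every $\mu\in\mathscr{M}^{\sigma,A}(X)$ satisfies $\rdim(\mu)=\Delta(\mu)$.
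Both maxima are attained by a measure that is invariant and ergodic for the
joint action of $\sigma$ and $A$.
\end{theorem}

Our second result shows that both questions have negative answers in general.
It determines all the values that the first three terms of \eqref{eq: chain}
can take on subshifts of the Hilbert cube.

\begin{theorem}\label{theorem: example}
Let $0\leq\alpha\leq\beta\leq\gamma\leq1$.
There is a minimal subshift $X\subset[0,1]^{\I}$, with a unique invariant
probability measure $\mu$, such that
\[
\lmdh(X)=\alpha,\qquad\umdh(X)=\beta,\qquad\rdim(\mu)=\mdm(X)=\gamma.
\]
\end{theorem}

\begin{remark}
Let us place the two theorems in context.
\begin{enumerate}
\item Kenyon and Peres \cite{KP} proved that a compact set invariant under a
diagonal expanding endomorphism of a finite dimensional torus carries an ergodic
measure of full Hausdorff dimension. Their formula led to the weighted entropy of
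Feng and Huang \cite{FH}, and \eqref{eq: Delta} is its two-parameter version.
The Kenyon--Peres theorem computes $\dimh X_N$ for each $N$.
In the definition of $\mdh(X)$, however, $N$ tends to infinity before
$\varepsilon$ tends to zero, and $\mathbf{d}_N$ involves all the coordinates.
We therefore need estimates that are uniform in $N$.
\item When $r=1$, Theorem \ref{theorem: torus} gives Tsukamoto's formula
$\mdh(X)=h_{\mathrm{top}}(X,\sigma,A)/\log a_1$ from \cite{Tsukamoto_fractals}.
In the carpet and sponge systems of \cite{Tsukamoto_fractals,Huo}, digits of
different depths are chosen independently from one fixed subshift.
Theorem \ref{theorem: torus} allows arbitrary constraints between depths and
assumes no mixing property. We do not treat non-diagonal matrices.
\item The triple $(\alpha,\beta,\gamma)=(0,1,1)$ answers (Q1), and the triple
$(0,0,1)$ answers (Q2). In the second case all the dimensions exist and there is
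only one invariant measure, yet the variational principle fails by the
largest possible amount.
\end{enumerate}
\end{remark}

\subsection{A dimension given by Onsager's formula}

Constraints between depths bring two-dimensional lattice models into the
dimension formula. Here is an instance that can be computed exactly.

Take $(a_1,a_2,a_3)=(2,3,3)$. Write $y_j(i,k)$ for the $k$-th digit, in base
$a_j$, of the $j$-th component of $x_i$.
Let $X$ be the set of points having an expansion with
\[
y_2(i,k)=0\ \text{ if }y_1(i,k)\neq y_1(i+1,k),\qquad
y_3(i,k)=0\ \text{ if }y_1(i,k)\neq y_1(i,k+1).
\]
Every jointly invariant measure on $X$ lifts to an invariant measure on the
compact set of these arrays.
By Proposition \ref{prop: invariant} below, $\Delta$ can be computed on the lift.
Suppose that $y_1$ has entropy $h_1$ and has, on average, $b$ pairs of equal
neighbors per site. Then $h_3-h_1\leq b\log3$, with equality when the
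unconstrained digits are independent and uniform given $y_1$. Hence
\[
\mdh(X)=\frac{1}{\log2}\max\,(h_1+b\log2).
\]
By the variational principle \cite{Misiurewicz}, the maximum is the pressure
of the Ising model in which each pair of equal neighbors has weight $2$.
For the weight $e^{Jss'}$ on neighboring spins $s,s'=\pm1$, Onsager
\cite{Onsager} showed that the pressure is
\[
\log2+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\log\left(\cosh^22J-\sinh2J\,(\cos u+\cos v)\right)du\,dv.
\]
Our weight is $\sqrt2\,e^{Jss'}$ with $e^{2J}=2$. Therefore
\[
\mdh(X)=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\log_2\left(25-12\cos u-12\cos v\right)du\,dv.
\]

\section{Digit arrays}\label{section: arrays}

In this section we translate the dimensions into statements about digits.
The lemmas are versions of standard facts. We prove them because the dependence
of the constants on $N$ matters.

\subsection{Coding}

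If $K=[0,1]$, we put $r=1$ and $a_1=2$. In all cases, set
\[
w_j=\frac1{\log a_j},\qquad\Lambda=\sum_{j=1}^r\log a_j,\qquad
\kappa=\sum_{j=1}^r\log(2a_j+2).
\]
Let $\Sigma$ be the compact space of arrays $y=(y_j(i,k))$, where
$1\leq j\leq r$, $i\in\I$, $k\in\N$, and $y_j(i,k)\in\{0,\dots,a_j-1\}$.
We call $i$ the \textbf{column} and $k$ the \textbf{row}.
Let $\sigma$ and $\tau$ be the shifts in $i$ and $k$, respectively. Define
$\Pi\colon\Sigma\to K^{\I}$ by
\[
\Pi(y)_i=\left(\sum_{k=1}^\infty y_j(i,k)\,a_j^{-k}\right)_{1\leq j\leq r}.
\]
This is a continuous surjection commuting with $\sigma$.
For the torus it also satisfies $\Pi\circ\tau=A\circ\Pi$.

For $t>0$ put $n_j(t)=\lceil w_jt\rceil$, so that
\begin{equation}\label{eq: side lengths}
e^{-t}/a_j<a_j^{-n_j(t)}\leq e^{-t}.
\end{equation}
Let $W_{i,t}(y)$ be the list of the digits $y_j(i,k)$ with $1\leq j\leq r$ and
$k\leq n_j(t)$. It takes at most $e^{rt+\Lambda}$ values.
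For a finite interval $J\subset\I$, let $\cC(J,t)$ be the partition of $\Sigma$
according to $(W_{i,t})_{i\in J}$. It becomes finer as $t$ increases.
We abbreviate $\cC([0,N),t)$ to $\cC(N,t)$.

\begin{lemma}\label{lemma: geometry}
Let $t>0$.
\begin{enumerate}
\item If $W_{i,t}(y)=W_{i,t}(y')$, then $\rho(\Pi(y)_i,\Pi(y')_i)\leq e^{-t}$.
If $m\in\N$, $2^{-m}\leq e^{-t}$ and $J=\I\cap[-m,N+m)$, then
$\diam(\Pi(C),\mathbf{d}_N)\leq5e^{-t}$ for every $C\in\cC(J,t)$.
\item For each $u\in K$, the map $W_{i,t}$ takes at most $e^\kappa$ values on the set
$\{y\mid\rho(\Pi(y)_i,u)\leq e^{-t}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of $W_{i,t}$ determines a closed grid box containing $\Pi(y)_i$, with
side lengths as in \eqref{eq: side lengths}. This gives the first assertion of (1).
In the sum defining $\mathbf{d}$, the terms with $|i|\leq m$ then contribute at most
$3e^{-t}$, and the others at most $2\cdot2^{-m}$. This proves (1).
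For (2), note that an interval or arc of length $2e^{-t}$ meets at most $2a_j+2$
closed grid intervals of length $a_j^{-n_j(t)}$.
\end{proof}

\subsection{Measures and covers}

Let $X\subset K^{\I}$ be a subshift.
All measures below are Borel probability measures, and $H_\lambda$ denotes
Shannon entropy with respect to $\lambda$.

\begin{lemma}[Mass distribution]\label{lemma: mass}
Let $s,t_0>0$ and $B\geq0$. Suppose that a measure $\lambda$ on $\Pi^{-1}(X)$
satisfies
\[
\lambda(C)\leq e^{(B-st)N}\qquad(t\geq t_0,\ C\in\cC(N,t)).
\]
Then $\dimh X_N\geq sN$, and for $0<\varepsilon\leq e^{-t_0}$ we have
\[
\frac{\dimh(X,\mathbf{d}_N,\varepsilon)}{N}\geq s-\frac{B+\kappa}{\log(1/\varepsilon)}.
\]
\end{lemma}

\begin{proof}
Let $E\subset X$ be closed, and suppose that its projection to $X_N$ has diameter
at most $\delta\in(0,e^{-t_0}]$ in the maximum metric.
By Lemma \ref{lemma: geometry} (2), the set $\Pi^{-1}(E)$ meets at most
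$e^{\kappa N}$ atoms of $\cC(N,\log(1/\delta))$. Thus
\begin{equation}\label{eq: mass}
\lambda(\Pi^{-1}(E))\leq e^{(B+\kappa)N}\delta^{sN}.
\end{equation}
This implies $\dimh X_N\geq sN$.

Let $s'=s-(B+\kappa)/\log(1/\varepsilon)$, which we may assume to be positive.
The projection $(X,\mathbf{d}_N)\to X_N$ does not increase distances.
So \eqref{eq: mass} gives $\lambda(\Pi^{-1}(E))\leq\diam(E,\mathbf{d}_N)^{s'N}$
whenever this diameter is less than $\varepsilon$.
Summing over the closures of the members of a cover, we obtain
$\mathcal{H}^{s'N}_\varepsilon(X,\mathbf{d}_N)\geq1$.
\end{proof}

The next lemma is Frostman's lemma on a finite tree, in contrapositive form.

\begin{lemma}[Covers from entropy bounds]\label{lemma: cover}
Let $Y\subset\Sigma$ be nonempty and closed, $J\subset\I$ a finite interval,
$S>0$, and $t_0\leq t_1$ positive integers.
Suppose that for every measure $\lambda$ on $Y$ there is an integer
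$t\in[t_0,t_1]$ with $H_\lambda(\cC(J,t))<St$.
Then $Y$ is covered by finitely many atoms $C_l\in\cC(J,t^{(l)})$ such that
\[
t_0\leq t^{(l)}\leq t_1,\qquad\sum_le^{-St^{(l)}}<1.
\]
\end{lemma}

\begin{proof}
We consider only atoms that meet $Y$.
For $C\in\cC(J,t_1)$ set $c(C,t_1)=e^{-St_1}$. For integers $t_0\leq t<t_1$ and
$C\in\cC(J,t)$ set
\[
c(C,t)=\min\left\{e^{-St},\ \sum_{C'\in\cC(J,t+1),\ C'\subset C}c(C',t+1)\right\}.
\]
By downward induction, $C\cap Y$ has a cover of total cost $c(C,t)$.
It remains to show that $c_*:=\sum_Cc(C,t_0)$ is less than $1$.

Suppose $c_*\geq1$. Give each $C\in\cC(J,t_0)$ the mass $c(C,t_0)/c_*$.
Divide the mass of each atom among its subatoms of the next level in proportion
to their values of $c$. Finally, place the mass of each atom of level $t_1$ at a
point of $Y$ in that atom.
By induction on $t$, the resulting measure satisfies
$\lambda(C)\leq c(C,t)\leq e^{-St}$ at every level.
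Hence $H_\lambda(\cC(J,t))\geq St$ for all integers $t\in[t_0,t_1]$, contrary to the assumption.
\end{proof}

\subsection{Rate distortion dimension}

For a $\sigma$-invariant measure $\lambda$ on $\Sigma$, set
\[
h_\lambda(t)=\lim_{N\to\infty}\frac{H_\lambda(\cC(N,t))}{N}
=\inf_{N\geq1}\frac{H_\lambda(\cC(N,t))}{N}.
\]
The following relation between rate distortion and quantization goes back to
Kawabata and Dembo \cite{KD}; see Geiger and Koch \cite{GK} for stationary
processes.

\begin{lemma}\label{lemma: rdim}
Let $\lambda$ be a $\sigma$-invariant measure on $\Pi^{-1}(X)$, and let
$\mu=\Pi_*\lambda$. Then
\[
\lrdim(\mu)=\liminf_{t\to\infty}\frac{h_\lambda(t)}t,\qquad
\urdim(\mu)=\limsup_{t\to\infty}\frac{h_\lambda(t)}t.
\]
\end{lemma}

\begin{proof}
It suffices to prove, for $t\geq1$ and $C_0=\log2+\kappa+r+\Lambda$, that
\begin{equation}\label{eq: rate distortion}
R(\mu,6e^{-t})\leq h_\lambda(t)\leq R(\mu,e^{-t}/t)+C_0.
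\end{equation}

Let $y$ have law $\lambda$, and put $\xi=\Pi(y)$.
Take $m$ and $J$ as in Lemma \ref{lemma: geometry} (1).
For each atom $C\in\cC(J,t)$ of positive measure, fix $x_C\in X\cap\Pi(C)$, and put
$\zeta_i=\sigma^ix_C$ when $y\in C$.
The distortion is at most $5e^{-t}$, and $I(\xi;\zeta)\leq H_\lambda(\cC(J,t))$.
Dividing by $N$ and letting $N\to\infty$ gives the first inequality.

Now let $(\xi,\zeta)$ be admissible in the definition of $R(\mu,e^{-t}/t)$.
Enlarging the probability space, take $y$ of law $\lambda$ with $\Pi(y)=\xi$,
conditionally independent of $\zeta$ given $\xi$.
Let $p_i$ be the probability that $\rho(\xi_i,(\zeta_i)_0)>e^{-t}$.
Markov's inequality gives $\sum_{i=0}^{N-1}p_i\leq N/t$.
Conditioning on whether this event occurs and using Lemma \ref{lemma: geometry} (2), we get
\[
H(W_{i,t}(y)\mid\zeta)\leq\log2+\kappa+p_i(rt+\Lambda).
\]
For $W=(W_{i,t}(y))_{0\leq i<N}$, it follows that $H(W\mid\zeta)\leq C_0N$.
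By the data processing inequality,
\[
I(\xi;\zeta)\geq H(W)-H(W\mid\zeta)\geq N(h_\lambda(t)-C_0).
\]
This proves the second inequality in \eqref{eq: rate distortion}.
\end{proof}

\section{Proof of Theorem \ref{theorem: torus}}\label{section: torus}

Throughout this section, $X\subset(\mathbb{T}^r)^{\I}$ is a subshift with
$A(X)\subset X$, and $Y=\Pi^{-1}(X)$. The set $Y$ is invariant under $\sigma$ and $\tau$.

Each of the two bounds requires a different kind of uniformity in $N$.
For the lower bound, we need a mass estimate at all scales below a threshold that
does not depend on $N$.
We obtain it in \S\ref{subsection: lower} by applying the ergodic theorem to one
column at a time.
For the upper bound, we need covers whose smallest scale does not depend on $N$,
since only then are the columns outside $[0,N)$ negligible.
For this we use a technique of Tsukamoto \cite[\S3.1, \S3.3]{Tsukamoto_comparison},
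who combined a Frostman measure on finitely many scales with a quantitative
selection of one scale, for a single transformation and two time scales.
We select the scale in \S\ref{subsection: upper} by the logarithmic averaging of
Kenyon and Peres \cite{KP}.

\subsection{Invariant measures}

Let $\cP_j(J,n)$ be the partition of $\Sigma$ according to the digits $y_l(i,k)$
with $l\leq j$, $i\in J$ and $k\leq n$. Thus $\cP_0(J,n)$ is trivial.
We write $\cP_j(N,n)$ when $J=[0,N)$.
Since $n_1(t)\geq\dots\geq n_r(t)$, the chain rule gives, for every measure
$\lambda$ on $\Sigma$,
\begin{equation}\label{eq: chain rule}
H_\lambda(\cC(J,t))\leq\sum_{j=1}^r
H_\lambda\bigl(\cP_j(J,n_j(t))\bigm|\cP_{j-1}(J,n_j(t))\bigr).
\end{equation}

Let $\mathscr{M}$ be the nonempty compact convex set of measures on $Y$ that are invariant
under $\sigma$ and $\tau$. For $\nu\in\mathscr{M}$, put
\[
h_j(\nu)=\inf_{N,n\geq1}\frac{H_\nu(\cP_j(N,n))}{Nn}.
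\]
By subadditivity in each variable, this is also the limit as $N,n\to\infty$,
taken jointly or in either order. It is the entropy of the first $j$ components.
Define $\Delta(\nu)$ by \eqref{eq: Delta}. With $w_{r+1}=0$ and
$c_j=w_j-w_{j+1}\geq0$, we have
\[
\Delta(\nu)=\sum_{j=1}^rc_jh_j(\nu).
\]
Each $h_j$ is affine and upper semicontinuous. Hence
\[
D:=\max_{\nu\in\mathscr{M}}\Delta(\nu)
\]
exists and is attained at an extreme point of $\mathscr{M}$, that is, at an ergodic measure.

Fix $\nu\in\mathscr{M}$. Extend it to a $\Z^2$-invariant measure, also denoted by
$\nu$, on arrays indexed by all $(i,k)\in\Z^2$.
Call a triple $e=(j,i,k)$ a \textbf{cell}, and write $y(e)=y_j(i,k)$.
Order the cells lexicographically, first by $j$, then by $k$, then by $i$.
Let $\cF_e$ be the $\sigma$-algebra generated by the digits in all cells preceding $e$.
Define the information function $\psi_e\geq0$ by
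\[
\psi_e(y)=-\log\nu(\{y'\mid y'(e)=u\}\mid\cF_e)(y)\qquad\text{if }y(e)=u.
\]
The order is translation invariant, so
$\psi_{(j,i,k)}=\psi_{(j,0,0)}\circ\sigma^i\tau^k$ almost everywhere.
Let $g_j\leq\log a_j$ be the common integral of these functions.

\begin{lemma}\label{lemma: information}
We have $\sum_{j=1}^rw_jg_j\geq\Delta(\nu)$.
\end{lemma}

\begin{proof}
Let $g_{j,M}$ be the conditional entropy of $y_j(0,0)$ given the digits in the
preceding cells $(l,i,k)$ with $|i|,|k|\leq M$.
By martingale convergence, $g_{j,M}\to g_j$ as $M\to\infty$.
Apply the chain rule to the cells defining $\cP_j(N,N)$, in the above order.
At most $4MN$ sites $(i,k)$ of the square have an $M$-neighborhood that leaves
the square. Hence
\[
H_\nu(\cP_j(N,N))\leq N^2\sum_{l=1}^jg_{l,M}+4MN\Lambda.
\]
Letting $N\to\infty$ and then $M\to\infty$, we get $h_j(\nu)\leq g_1+\dots+g_j$.
Multiply by $c_j$ and sum over $j$.
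\end{proof}

\begin{proposition}\label{prop: invariant}
For every $\nu\in\mathscr{M}$ we have $\rdim(\Pi_*\nu)=\Delta(\nu)$.
\end{proposition}

\begin{proof}
Apply the chain rule to the cells defining $\cC(N,t)$, and enlarge the condition
at each cell $e$ to $\cF_e$. By Lemma \ref{lemma: information},
\[
H_\nu(\cC(N,t))\geq N\sum_{j=1}^rn_j(t)g_j\geq Nt\,\Delta(\nu).
\]
So $h_\nu(t)/t\geq\Delta(\nu)$.
On the other hand, each term of \eqref{eq: chain rule} is a difference of two
entropies. Divide \eqref{eq: chain rule} by $Nt$, with $J=[0,N)$, and let
$N\to\infty$ and then $t\to\infty$. This gives
\[
\limsup_{t\to\infty}\frac{h_\nu(t)}t\leq
\sum_{j=1}^rw_j\bigl(h_j(\nu)-h_{j-1}(\nu)\bigr)=\Delta(\nu).
\]
The statement follows from Lemma \ref{lemma: rdim}.
\end{proof}

\subsection{A uniform mass estimate}\label{subsection: lower}

\begin{proposition}\label{prop: lower}
We have $\lmdh(X)\geq D$, and $\dimh X_N\geq DN$ for every $N\geq1$.
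\end{proposition}

\begin{proof}
We may assume $D>0$. Take $\nu\in\mathscr{M}$ with $\Delta(\nu)=D$, and let $0<s<D$.
Denote by $E(N,t)$ the set of cells defining $\cC(N,t)$.

\begin{claim}\label{claim: martingale}
For every $C\in\cC(N,t)$,
\[
\int_C\exp\left(\sum_{e\in E(N,t)}\psi_e\right)d\nu\leq1.
\]
\end{claim}

\begin{proof}
List the cells of $E(N,t)$ in increasing order as $e_1,\dots,e_M$, and let $u_l$
be the digit that $C$ prescribes at $e_l$. Set
\[
V_l=\frac{\mathbf{1}_{\{y(e_l)=u_l\}}}{\nu(\{y(e_l)=u_l\}\mid\cF_{e_l})},
\]
with $0/0=0$. Then $\mathbb{E}(V_l\mid\cF_{e_l})\leq1$, and $V_1,\dots,V_{l-1}$ are
$\cF_{e_l}$-measurable. Therefore $\mathbb{E}(V_1\cdots V_M)\leq1$, which is the claim.
\end{proof}

For $L\in\N$, consider the bounded nonnegative function
\[
\varphi_L=\sum_{j=1}^rw_j\min\left\{L,\ \inf_{n\geq L}\frac1n\sum_{k=1}^n\psi_{(j,0,k)}\right\}.
\]
By Birkhoff's theorem for $\tau$, the functions $\varphi_L$ increase almost
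everywhere to a function with integral $\sum_jw_jg_j\geq D$.
Fix $L$ with $\int\varphi_L\,d\nu>s$, and put
\[
p=\frac{\int\varphi_L\,d\nu-s}{L(w_1+\dots+w_r)}\in(0,1),\qquad t_0=\frac{L}{w_r}.
\]
These numbers do not depend on $N$. Let
\[
G_N=\left\{y\ \middle|\ \frac1N\sum_{i=0}^{N-1}\varphi_L(\sigma^iy)\geq s\right\}.
\]
Since $\int\varphi_L\,d\nu\leq s+L(w_1+\dots+w_r)\nu(G_N)$, we have $\nu(G_N)\geq p$.

If $t\geq t_0$, then $n_j(t)\geq w_jt\geq L$ for all $j$. So almost every $y\in G_N$ satisfies
\[
\sum_{e\in E(N,t)}\psi_e(y)\geq t\sum_{i=0}^{N-1}\varphi_L(\sigma^iy)\geq stN.
\]
Claim \ref{claim: martingale} now gives $\nu(C\cap G_N)\leq e^{-stN}$ for all $C\in\cC(N,t)$.
Condition $\nu$ on $G_N$ and project it to $Y$.
The resulting measure satisfies the assumption of Lemma \ref{lemma: mass} with
$B=\log(1/p)$. Thus $\dimh X_N\geq sN$ and $\lmdh(X)\geq s$. Let $s\to D$.
\end{proof}

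\subsection{A uniform entropy bound}\label{subsection: upper}

We next consider measures on $Y$ with no invariance at all.
The first lemma uses Misiurewicz's averaging argument \cite{Misiurewicz}.

\begin{lemma}\label{lemma: rectangles}
For every $\eta>0$ there is $N_0$ such that
\[
\sum_{j=1}^rc_jH_\lambda(\cP_j(J,n))\leq(D+\eta)|J|n
\]
for all measures $\lambda$ on $Y$, all intervals $J\subset\I$ with $|J|\geq N_0$,
and all $n\geq N_0$.
\end{lemma}

\begin{proof}
Shifting $\lambda$, we may assume $J=[0,N)$. Set
\[
\bar\lambda=\frac1{Nn}\sum_{i=0}^{N-1}\sum_{k=0}^{n-1}(\sigma^i\tau^k)_*\lambda.
\]
Fix $M$. For each of the $M^2$ translates of the grid of $M\times M$ squares, the
squares contained in $[0,N)\times[1,n]$ cover all but at most $2M(N+n)$ of its sites.
Use subadditivity of entropy for each translate, sum over the translates, and
use concavity. We obtain
\begin{equation}\label{eq: averaging}
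\frac{H_\lambda(\cP_j(N,n))}{Nn}\leq
\frac{H_{\bar\lambda}(\cP_j(M,M))}{M^2}+2M\Lambda\left(\frac1N+\frac1n\right).
\end{equation}

If the lemma fails, there is a sequence of counterexamples with $N,n\to\infty$.
Along a subsequence, $\bar\lambda$ converges to some $\nu\in\mathscr{M}$.
The atoms of $\cP_j(M,M)$ are clopen and $c_j\geq0$, so \eqref{eq: averaging} gives
\[
D+\eta\leq\sum_{j=1}^rc_j\frac{H_\nu(\cP_j(M,M))}{M^2}
\]
for every $M$. Letting $M\to\infty$, we get $D+\eta\leq\Delta(\nu)$, a contradiction.
\end{proof}

In Lemma \ref{lemma: rectangles} all components are read to the same depth,
whereas $\cC(J,t)$ reads them to the different depths $n_j(t)$.
Averaging with respect to $dt/t$ removes this difference.

\begin{proposition}\label{prop: upper}
For every $\eta>0$ there is $N_0$ with the following property.
For every $t_0\in\N$ there is an integer $t_1\geq t_0$ such that, for every interval
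$J\subset\I$ with $|J|\geq N_0$ and every measure $\lambda$ on $Y$, some integer
$t\in[t_0,t_1]$ satisfies
\[
H_\lambda(\cC(J,t))<(D+\eta)|J|t.
\]
\end{proposition}

\begin{proof}
Take $N_0$ from Lemma \ref{lemma: rectangles}, applied with $\eta/4$.
Increasing $t_0$, we may assume that $t_0\geq N_0$ and
$\eta t_0/2>D+\eta/2+\Lambda$. Choose an integer $t_1>t_0$ with
\[
\sum_{j=1}^r|\log w_j|\leq\frac\eta4\log\frac{t_1}{t_0}.
\]
Given $J$ and $\lambda$, define for real $u>0$
\[
f_j(u)=\frac{w_j}{|J|\lceil u\rceil}\,
H_\lambda\bigl(\cP_j(J,\lceil u\rceil)\bigm|\cP_{j-1}(J,\lceil u\rceil)\bigr)\in[0,1].
\]
Summation by parts and Lemma \ref{lemma: rectangles} give
\begin{equation}\label{eq: same depth}
\sum_{j=1}^rf_j(u)\leq D+\frac\eta4\qquad(u\geq N_0).
\end{equation}
Since $n_j(u)/w_j\leq u+\log a_j$, inequality \eqref{eq: chain rule} gives
\begin{equation}\label{eq: different depths}
\frac{H_\lambda(\cC(J,u))}{|J|}\leq u\sum_{j=1}^rf_j(w_ju)+\Lambda.
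\end{equation}
By a change of variable and $0\leq f_j\leq1$,
\[
\int_{t_0}^{t_1}f_j(w_ju)\frac{du}u=\int_{w_jt_0}^{w_jt_1}f_j(u)\frac{du}u
\leq\int_{t_0}^{t_1}f_j(u)\frac{du}u+|\log w_j|.
\]
Sum over $j$ and use \eqref{eq: same depth}. By the choice of $t_1$, there is a real
number $u$ with $t_0\leq u\leq t_1$ and $\sum_jf_j(w_ju)\leq D+\eta/2$.
Put $t=\lfloor u\rfloor$. Since $\cC(J,u)$ refines $\cC(J,t)$,
inequality \eqref{eq: different depths} yields
\[
\frac{H_\lambda(\cC(J,t))}{|J|}\leq\left(D+\frac\eta2\right)(t+1)+\Lambda<(D+\eta)t.
\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Fix $0<\eta<1$, and let $N_0$ be given by Proposition \ref{prop: upper}.

\medskip
\noindent\textbf{Step 1. Mean Hausdorff dimension.}
Let $0<\varepsilon<1$. Choose $t_0$ with $5e^{-t_0}<\varepsilon$ and $5\leq e^{\eta t_0}$.
Take $t_1$ from Proposition \ref{prop: upper}, and then $m$ with $2^{-m}\leq e^{-t_1}$.
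None of these choices depends on $N$.

For $N\geq N_0$ put $J=\I\cap[-m,N+m)$.
By Proposition \ref{prop: upper} and Lemma \ref{lemma: cover}, the set $Y$ is covered by atoms
$C_l\in\cC(J,t^{(l)})$ with $t_0\leq t^{(l)}\leq t_1$ and
\begin{equation}\label{eq: cheap cover}
\sum_l\exp\left(-(D+\eta)|J|t^{(l)}\right)<1.
\end{equation}
By Lemma \ref{lemma: geometry} (1), the $\mathbf{d}_N$-diameter of $\Pi(C_l)$ is less than
$\varepsilon$ and at most $e^{-(1-\eta)t^{(l)}}$. Hence
\[
\dimh(X,\mathbf{d}_N,\varepsilon)\leq\frac{(D+\eta)(N+2m)}{1-\eta}.
\]
It follows that $\umdh(X)\leq(D+\eta)/(1-\eta)$.
As $\eta$ is arbitrary, Proposition \ref{prop: lower} shows that $\mdh(X)$ exists and equals $D$.

\medskip
\noindent\textbf{Step 2. The finite dimensional projections.}
Fix $N\geq N_0$ and take $J=[0,N)$ instead.
For every $t_0$ we again have a cover satisfying \eqref{eq: cheap cover}.
The projection of $\Pi(C_l)$ to $K^N$ has diameter at most $e^{-t^{(l)}}$.
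Letting $t_0\to\infty$, we get $\dimh X_N\leq(D+\eta)N$.
With Proposition \ref{prop: lower}, this proves that $\dimh X_N/N\to D$.

\medskip
\noindent\textbf{Step 3. The variational principles.}
Let $\iota\colon X\to Y$ assign to each point the digit expansions that do not end in a
constant tail $a_j-1$. This Borel map is a right inverse of $\Pi$. It commutes
with $\sigma$ and satisfies $\iota\circ A=\tau\circ\iota$.

Let $\mu\in\mathscr{M}^\sigma(X)$ and $\lambda=\iota_*\mu$.
Apply Proposition \ref{prop: upper} with $J=[0,N)$ for all $N\geq N_0$.
Some integer $t\in[t_0,t_1]$ is selected for infinitely many $N$, and it satisfies
$h_\lambda(t)\leq(D+\eta)t$.
Since $t_0$ and $\eta$ are arbitrary, Lemma \ref{lemma: rdim} gives $\lrdim(\mu)\leq D$.

If $\mu\in\mathscr{M}^{\sigma,A}(X)$, then $\iota_*\mu\in\mathscr{M}$.
The map $\iota$ acts on each component separately, so $h_j(\mu)=h_j(\iota_*\mu)$ for all $j$.
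Proposition \ref{prop: invariant} therefore gives $\rdim(\mu)=\Delta(\mu)$.
Finally, take an ergodic $\nu\in\mathscr{M}$ with $\Delta(\nu)=D$.
Its image $\Pi_*\nu$ is invariant and ergodic for the joint action, and
$\rdim(\Pi_*\nu)=D$ by the same proposition.
Thus both maxima equal $D$ and are attained at $\Pi_*\nu$.
Theorem \ref{theorem: torus} is proved.

\section{Example}\label{section: example}

In this section we prove Theorem \ref{theorem: example}.
Here $K=[0,1]$, so the arrays are binary and have a single component.

The idea is to force the digits to vanish in certain wide holes.
The holes occupy a small proportion of each deep row, so they do not affect the rate
distortion dimension.
However, every window of suitable length lies inside a hole in some band of rows.
A cover in the definition of $\mathcal{H}^s_\varepsilon$ may use different scales at
different points, and so it can exploit this.
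Narrow strips running through the holes protect windows of certain other lengths,
and this separates the upper dimension from the lower one.

\subsection{A strictly ergodic system of almost independent digits}

We first build a minimal and uniquely ergodic replacement for the full shift.
The method of concatenating all blocks in all possible orders is due to
Grillenberger \cite{Grillenberger}. We add one free row at each step.

We define integers $\ell_k$ and sets $B_k$ of binary arrays with $k$ rows and $\ell_k$
columns. Let $\ell_0=1$, and let $B_0$ consist of the empty array.
Let $B_k^+$ be the set of all arrays obtained by adding an arbitrary $(k+1)$-st row
to an element of $B_k$. Put
\[
q_k=|B_k^+|\geq2,\qquad\ell_{k+1}=q_k\ell_k.
\]
Let $B_{k+1}$ consist of the $q_k!$ horizontal concatenations in which every element of
$B_k^+$ is used exactly once.

Let $\Theta=\varprojlim\Z/\ell_k\Z$ be the odometer.
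Let $Z$ be the set of pairs $(\theta,z)\in\Theta\times\{0,1\}^{\Z\times\N}$ such that
\[
z|_{[i,i+\ell_k)\times[1,k]}\in B_k\qquad
\text{whenever }k\geq1\text{ and }\theta+i\equiv0\pmod{\ell_k}.
\]
We call such an interval $[i,i+\ell_k)$ a \textbf{$k$-block} of $(\theta,z)$.
The set $Z$ is compact and invariant under the homeomorphism
$(\theta,z)\mapsto(\theta+1,\sigma z)$. Put $Z_0=\{z\mid(0,z)\in Z\}$.

\begin{lemma}\label{lemma: almost independent}
For every $N\geq1$ there is a measure $\lambda_N$ on $Z_0$ such that
\[
\lambda_N\{z\mid z|_E=v\}\leq e^{4N}2^{-|E|}
\]
for all finite sets $E\subset[0,N)\times\N$ and all $v\in\{0,1\}^E$.
In particular, $Z$ is nonempty.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of arrays on $[0,\ell_k)\times\N$ whose first $k$ rows form an
element of $B_k$. Every element of $B_k^+$ is the initial part of an element of
$B_{k+1}$, so every element of $U_k$ extends to an element of $U_{k+1}$.
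Repeating this, we extend it to all nonnegative columns.
The negative columns can be filled independently in the same way, using final parts.
Thus the restriction map $Z_0\to U_k$ is a continuous surjection, and every measure on
$U_k$ lifts to $Z_0$.

Let $\omega_k$ be the measure on $U_k$ under which the first $k$ rows are uniform on $B_k$
and the other digits are independent fair coin tosses.
We show by induction that, for $N\leq\ell_k$, the marginal of $\omega_k$ on the columns
$[0,N)$ is at most $e^{b_kN}$ times the coin tossing measure, where
\[
b_k=\sum_{0\leq n<k}\frac2{\ell_n}\leq4.
\]
Lifting $\omega_k$, for any $k$ with $\ell_k\geq N$, then proves the lemma.

The case $k=0$ is trivial. Consider $\omega_{k+1}$, and write $q=q_k$.
If $N\leq\ell_k$, its marginal on $[0,N)$ equals that of $\omega_k$.
Otherwise let $p=\lceil N/\ell_k\rceil\leq2N/\ell_k$.
In the first $k+1$ rows, the first $p$ pieces of length $\ell_k$ are drawn from $B_k^+$
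without replacement. Under $\omega_k^{\otimes p}$ they are drawn with replacement.
So the density of the former law with respect to the latter is at most
\[
\frac{q^p}{q(q-1)\cdots(q-p+1)}\leq\frac{q^p}{(q!)^{p/q}}\leq e^p\leq e^{2N/\ell_k}.
\]
Now apply the induction hypothesis to the part of each piece that lies in $[0,N)$.
\end{proof}

\begin{lemma}\label{lemma: strictly ergodic}
The system $Z$ is minimal and uniquely ergodic.
\end{lemma}

\begin{proof}
A basic neighborhood of $(\theta,z)\in Z$ is determined by $\theta$ modulo $\ell_k$ and by
$z$ on $[-w,w]\times[1,k]$, where we may assume $2w+1\leq\ell_k$.
The interval $[-w,w]$ lies in two adjacent $k$-blocks, with contents $v,v'\in B_k$.
We can extend $v$ and $v'$ to distinct elements of $B_k^+$, and these are adjacent, in
this order, in some element of $B_{k+1}$.
That element occurs in every $(k+2)$-block of every point of $Z$.
Hence every forward orbit enters the neighborhood, and $Z$ is minimal.

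Let $f$ be a function that depends only on the same data, and let $n\geq k$.
Up to an error of at most $2w\|f\|_\infty$, the sum of $f$ along an $n$-block is determined by
the element of $B_n^+$ in that block.
Every $(n+1)$-block contains each element of $B_n^+$ exactly once.
So the average of $f$ along any $(n+1)$-block is within $2w\|f\|_\infty/\ell_n$ of a number
depending only on $f$ and $n$.
By the ergodic theorem, the integrals of $f$ with respect to two invariant measures
differ by at most $4w\|f\|_\infty/\ell_n$.
Let $n\to\infty$. Such functions $f$ are dense in $C(Z)$, so $Z$ is uniquely ergodic.
\end{proof}

\subsection{Construction of the subshift}

For $0\leq u\leq1$, let $R_u$ be the set of $k\in\N$ for which the fractional part of
$k\sqrt2$ is less than $u$. Then $R_\alpha\subset R_\beta\subset R_\gamma$, and
\begin{equation}\label{eq: density}
|R_u\cap[1,m]|=(u+o(1))m\qquad(m\to\infty).
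\end{equation}

Order the pairs $(j,l)$ with $j\geq1$ and $0\leq l<j$ lexicographically.
Divide $\N$, in this order, into consecutive nonempty intervals
$I_{j,l}=(m^-_{j,l},m_{j,l}]$, called \textbf{bands}, such that
\begin{equation}\label{eq: bands}
m_{j,l}\geq j,\qquad m^-_{j,l}\leq m_{j,l}/j.
\end{equation}
If $k\in I_{j,l}$, we call $j=j(k)$ the \textbf{stage} of the row $k$.
Let $M_j=m_{j,j-1}$ be the last row of stage $j$.
Put $P_0=1$, and choose $P_j\in\{\ell_1,\ell_2,\dots\}$ inductively so that
\begin{equation}\label{eq: periods}
P_j\geq3j\cdot\max\{(j+1)M_{j+1},\ jP_{j-1}\}.
\end{equation}
Each $P_{j-1}$ divides $P_j$. Define the \textbf{holes} and \textbf{strips} by
\begin{align*}
H_{j,l}&=\{i\in\Z\mid lP_j/j\leq i<(l+2)P_j/j\}+P_j\Z,\\
F_j&=[0,P_{j-1})+P_j\Z.
\end{align*}
The holes have the following two properties.
\begin{itemize}
\item The density of $H_{j,l}$ is at most $3/j$.
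\item Every interval of at most $P_j/j$ integers is contained in $H_{j,l}$ for some
$0\leq l<j$.
\end{itemize}

For $i\in\Z$ and $k\in I_{j,l}$, set
\[
\chi(i,k)=
\begin{cases}
\mathbf{1}_{R_\gamma}(k)&(i\notin H_{j,l}),\\
\mathbf{1}_{R_\beta}(k)&(i\in H_{j,l}\cap F_j),\\
\mathbf{1}_{R_\alpha}(k)&(i\in H_{j,l}\setminus F_j).
\end{cases}
\]
This is $P_j$-periodic in $i$, so $\chi(\cdot,k)$ extends to a continuous function on $\Theta$.
Define $\Psi\colon Z\to\Sigma$ by
\[
\Psi(\theta,z)(i,k)=\chi(\theta+i,k)\,z(i,k)\qquad(i\in\I,\ k\in\N),
\]
and put
\[
Y=\Psi(Z),\qquad X=\Pi(Y).
\]
The map $\Psi$ is continuous and equivariant.
As factors of $Z$, both $Y$ and $X$ are minimal and uniquely ergodic.
Let $\nu$ and $\mu=\Pi_*\nu$ be their invariant measures.

\subsection{Proof of Theorem \ref{theorem: example}}

We compute the dimensions of $X$ in three steps.

\medskip
\noindent\textbf{Step 1. Lower bounds.}
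Let
\[
Q(N,m)=\sum_{i=0}^{N-1}\sum_{k=1}^m\chi(i,k),
\]
and let $\lambda'_N$ be the image of $\lambda_N$ under $z\mapsto\Psi(0,z)$.
By Lemma \ref{lemma: almost independent},
\begin{equation}\label{eq: example mass}
\lambda'_N(C)\leq e^{4N}2^{-Q(N,m)}\qquad
\left(C\in\cC(N,t),\ m=\lceil t/\log2\rceil\right).
\end{equation}
In the following estimates, $o(1)$ tends to zero as $m\to\infty$ and does not depend on
$N$ or $n$.
Since $\chi(i,k)=1$ for all $k\in R_\alpha$,
\begin{equation}\label{eq: count alpha}
Q(N,m)\geq(\alpha-o(1))Nm\qquad(N\geq1).
\end{equation}

Next let $N=P_n$.
In a row of stage $j\leq n$, the hole occupies at most the proportion $3/j$ of $[0,P_n)$,
because $P_j$ divides $P_n$.
In a row of stage $j>n$, the whole interval $[0,P_n)$ lies in the strip $F_j$.
Since $j(k)\to\infty$, we obtain
\begin{equation}\label{eq: count beta}
Q(P_n,m)\geq P_n\sum_{k\in R_\beta\cap[1,m]}\left(1-\frac3{j(k)}\right)
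\geq(\beta-o(1))P_nm.
\end{equation}
If $m\leq M_n$, only rows of the first kind occur, and the same count gives
\begin{equation}\label{eq: count gamma}
Q(P_n,m)\geq(\gamma-o(1))P_nm\qquad(m\leq M_n).
\end{equation}

Let $0<s<\alpha$. By \eqref{eq: example mass} and \eqref{eq: count alpha},
Lemma \ref{lemma: mass} applies for all $N$, with $B=4$ and with $t_0$ independent of $N$.
By \eqref{eq: count beta}, the same holds for $0<s<\beta$ along the sequence $N=P_n$.
Therefore
\[
\lmdh(X)\geq\alpha,\qquad\umdh(X)\geq\beta.
\]

\medskip
\noindent\textbf{Step 2. Upper bounds.}
Let $\delta_j$ be the maximum of $\bigl||R_u\cap[1,m]|/m-u\bigr|$ over
$u\in\{\alpha,\beta\}$ and $m\in\{m_{j,0},\dots,m_{j,j-1}\}$.
By \eqref{eq: density}, $\delta_j\to0$.

\begin{claim}\label{claim: example cover}
Let $j\geq4$, $5\cdot2^{-j}<\varepsilon<1$, and $jM_j\leq N\leq P_j/(3j)$.
Put $u=\min\{\beta,\alpha+P_{j-1}/N\}$. Then
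\[
\frac{\dimh(X,\mathbf{d}_N,\varepsilon)}{N}\leq
\left(u+\delta_j+\frac3j\right)\frac{1+2/j}{1-3/j}.
\]
\end{claim}

\begin{proof}
Let $J=\I\cap[-M_j,N+M_j)$. Then
\[
j\leq N\leq|J|\leq(1+2/j)N\leq P_j/j.
\]
Take $y=\Psi(\theta,z)\in Y$ and an integer $\theta'\equiv\theta\pmod{P_j}$.
Choose $l$ with $\theta'+J\subset H_{j,l}$, and put $m=m_{j,l}$.
We assign to $y$ the atom of $\cC(J,m\log2)$ that contains it.
The assigned atoms cover $Y$.

Let us count the atoms assigned with a given $l$.
The set $J'=\{i\in J\mid\theta'+i\in F_j\}$ has at most $P_{j-1}$ elements, since $|J|\leq P_j$.
On $J\times[1,m]$, the array $y$ vanishes outside
\[
\bigl(J\times[1,m^-_{j,l}]\bigr)\cup\bigl(J'\times R_\beta\bigr)
\cup\bigl((J\setminus J')\times R_\alpha\bigr).
\]
We have $\beta|J'|+\alpha|J\setminus J'|\leq u|J|$.
So, by \eqref{eq: bands}, this set contains at most $(u+\delta_j+1/j)|J|m$ sites of
$J\times[1,m]$. There are at most $2^{|J|}\leq2^{|J|m/j}$ possibilities for $J'$.
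Hence the number of atoms is at most
\[
2^{(u+\delta_j+2/j)|J|m}.
\]

By Lemma \ref{lemma: geometry} (1), the image of each of these atoms has
$\mathbf{d}_N$-diameter at most $5\cdot2^{-m}$. Since $m\geq j$, this is less than
$\varepsilon$ and at most $2^{-(1-3/j)m}$.
For $s=(u+\delta_j+3/j)|J|/(1-3/j)$, we conclude that
\[
\mathcal{H}^s_\varepsilon(X,\mathbf{d}_N)\leq\sum_{l=0}^{j-1}2^{-|J|m_{j,l}/j}
\leq j\,2^{-j}<1.
\]
Thus $\dimh(X,\mathbf{d}_N,\varepsilon)\leq s$.
\end{proof}

Fix $\varepsilon$. For each large $N$, choose $j$ with $jM_j\leq N<(j+1)M_{j+1}$.
Then $j\to\infty$ as $N\to\infty$, and Claim \ref{claim: example cover} applies by
\eqref{eq: periods}. Since $u\leq\beta$, we get $\umdh(X)\leq\beta$.

By \eqref{eq: periods}, the claim also applies to $N=jP_{j-1}$ for all large $j$.
In that case $u\leq\alpha+1/j$, and we get $\lmdh(X)\leq\alpha$.

\medskip
\noindent\textbf{Step 3. Rate distortion dimension and metric mean dimension.}
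Let $t>0$ and $m=\lceil t/\log2\rceil$.
Let $Y_m$ be the finite alphabet subshift formed by the first $m$ rows of $Y$.
Its words of length $N$ correspond to the atoms of $\cC(N,t)$ that meet $Y$.
All rows outside $R_\gamma$ vanish, so there are at most $2^{N|R_\gamma\cap[1,m]|}$ such words.
By \eqref{eq: example mass}, there are at least $e^{-4N}2^{Q(N,m)}$.
Let $N=P_n\to\infty$, and use \eqref{eq: density} and \eqref{eq: count gamma}. We find
\[
\lim_{m\to\infty}\frac{h_{\mathrm{top}}(Y_m)}{m\log2}=\gamma.
\]

The system $Y_m$ is uniquely ergodic, being a factor of $Z$.
The variational principle for topological entropy therefore gives
$h_\nu(t)=h_{\mathrm{top}}(Y_m)$, and Lemma \ref{lemma: rdim} yields $\rdim(\mu)=\gamma$.
Finally, the two parts of Lemma \ref{lemma: geometry} give
\[
\lim_{N\to\infty}\frac{\log\#(X,\mathbf{d}_N,6e^{-t})}{N}\leq h_{\mathrm{top}}(Y_m)
\leq\lim_{N\to\infty}\frac{\log\#(X,\mathbf{d}_N,e^{-t})}{N}+\kappa.
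\]
Hence $\mdm(X)=\gamma$, and Theorem \ref{theorem: example} is proved.

\end{document}
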